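# Reachability in $d$-VASS with Integer Counters is $\mathcal F_{\lfloor d/2\rfloor+1}$-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-VASS+$\mathbb Z$ is a finite automaton with $d$ nonnegative counters and any number of integer counters. Bizière et al. proved that reachability in this model is in $\mathcal F_{d+2}$, and that it is Tower-hard for $d=3$. Above Tower, the lower bounds have so far been inherited from ordinary VASS, where the best published construction needs $2\ell+3$ counters for $\mathcal F_\ell$-hardness.

We extend the Tower lower bound to every finite level of the fast-growing hierarchy: for each $\ell\ge4$, reachability in unary $(2\ell-2)$-VASS+$\mathbb Z$ is $\mathcal F_\ell$-hard. In particular, six nonnegative counters suffice for $\mathcal F_4$-hardness, instead of eleven. We also obtain lower bounds for every fixed number $k\ge 8$ of integer counters. The main ingredient is a six-counter program that builds multiplication triples of Tower size. It does not store its next loop bound, but recomputes it whenever it is needed.

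## 1 Introduction

Vector Addition Systems with States (VASS) are finite automata with nonnegative counters and no zero tests. Their reachability problem is Ackermann-complete [5, 9, 10]. For a fixed number $d$ of counters, the picture is incomplete. The case $d=3$ was only recently shown to be PSpace-complete under binary encoding [14]. In general the problem belongs to the fast-growing class $\mathcal F_d$ [7]. The dimension needed for $\mathcal F_\ell$-hardness has been reduced from $6\ell$ [5] and $4\ell+5$ [9] to $3\ell+2$ [8], and then to $2\ell+3$ [2].

Bizière, Czerwiński, Guttenberg, Leroux, Michielini, Orlikowski, Puch, and Sinclair-Banks [1] studied VASS that have, besides $d$ nonnegative counters ($\mathbb N$-counters), arbitrarily many counters that may become negative ($\mathbb Z$-counters). They placed reachability in these $d$-VASS+$\mathbb Z$ in $\mathcal F_{d+2}$. They also showed that the problem is NP-complete for $d=1$, PSpace-hard for $d=2$, and Tower-hard, that is $\mathcal F_3$-hard, for $d=3$. For higher levels they rely on the bound for ordinary VASS, which first exceeds Tower at $d=11$.

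### Our Contributions

**Variable number of integer counters.** Our main result continues the Tower lower bound of [1] through the hierarchy.

**Theorem 1.** *For every $d\ge6$, reachability in unary $d$-VASS+$\mathbb Z$ is $\mathcal F_{\lfloor d/2\rfloor+1}$-hard.*

**Fixed number of integer counters.** Four $\mathbb Z$-counters pay for one application of the fast-growing function $F_{\lfloor d/2\rfloor}$. We write $F^m$ for the $m$-fold composition of $F$.

**Theorem 2.** *For all $d\ge6$ and $m\ge1$, reachability in unary $d$-VASS+$(4m+4)\mathbb Z$ is hard for $\mathrm{DTIME}\big(F^m_{\lfloor d/2\rfloor}(n)\big)$ under elementary reductions.*

We do not improve the upper bound, and we do not determine the exact level of the problem (see Section 6).

**Techniques and earlier work.** We use multiplication triples, introduced in [3], and we climb the hierarchy by iterating an amplifier, as in [5, 8, 9]. The closest construction is that of Czerwiński, Jecker, Lasota, Leroux, and Orlikowski [2]. From it we take triples of the form $(A,B,A(4^B-1))$, zero tests that quadruple the counters, and the scheme of adding two counters per level. From [1] we take the use of $\mathbb Z$-counters to hold the outermost triple and to perform polynomially many zero tests. Our division loop is a variant of the triple-based multiplication in [1, 6]. Weak computation [11] and prime encodings [12] are classical.

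The new part is the bottom level of the construction. The values $A$ and $A(4^B-1)$ pay for only $B$ quadrupling tests, but they pay for about $4^B$ tests on counters bounded by $A$. Using them in the second way gives exponential amplification. Normally one more counter would accumulate the next value of $B$ during this process. We record only the number of completed amplifications, as the exponent of a prime in a counter that is already in use, and recompute $B$ from that number. The recomputation may be weak, because a value that is too small blocks the run.

### Table of known results

The number of $\mathbb Z$-counters is part of the input. The bounds hold for both unary and binary encoding.

| No. of $\mathbb N$-counters | Previous lower bound | Theorem 1 | Upper bound [1] |
|---|---|---|---|
| $d=3,4,5$ | $\mathcal F_3$ [1] | – | $\mathcal F_{d+2}$ |
| $d=6,7$ | $\mathcal F_3$ [1] | $\mathcal F_4$ | $\mathcal F_{d+2}$ |
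| $d=8,9$ | $\mathcal F_3$ [1] | $\mathcal F_5$ | $\mathcal F_{d+2}$ |
| $d=10$ | $\mathcal F_3$ [1] | $\mathcal F_6$ | $\mathcal F_{12}$ |
| $d\ge11$ | $\mathcal F_{\lfloor (d-3)/2\rfloor}$ [2] | $\mathcal F_{\lfloor d/2\rfloor+1}$ | $\mathcal F_{d+2}$ |

## 2 Preliminaries

**VASS with integer counters.** A $d$-VASS+$k\mathbb Z$ has a finite set of states $Q$ and a finite set of transitions $T\subseteq Q\times\mathbb Z^{d+k}\times Q$. Its configurations are the elements of $Q\times\mathbb N^d\times\mathbb Z^k$. A transition changes the state and adds its vector to the counters, provided the first $d$ counters stay nonnegative. The reachability problem asks whether there is a run $s\xrightarrow{*}t$ between two given configurations. We write $d$-VASS+$\mathbb Z$ when $k$ is part of the input.

**Fast-growing functions and classes.** Let $F_1(n)=2n$ and $F_{\ell+1}(n)=F_\ell^n(1)$. Let $\mathrm{Fun}_\ell$ consist of the functions computable in time $F_\ell^m(n)$ for some constant $m$. Then
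$$\mathcal F_\ell=\bigcup_{p\in \mathrm{Fun}_{\ell-1}}\mathrm{DTIME}\big(F_\ell(p(n))\big).$$
Hardness for $\mathcal F_\ell$ refers to many-one reductions in $\mathrm{Fun}_{\ell-1}$ [13].

Each $F_\ell$ is strictly increasing, and $F_\ell(x)\ge2^x$ for $\ell\ge2$. Since $F_\ell(x+1)=F_{\ell-1}(F_\ell(x))$, for $\ell\ge3$ and $m,x\ge1$ we have
$$F_\ell^{m+1}(x)\ \ge\ 2^{F_\ell^m(x)}\qquad\text{and}\qquad F_\ell^{m}(x+1)\ \ge\ 2^{F_\ell^m(x)}.\tag{1}$$

**Counter automata.** Each step of a two-counter automaton increments, decrements, or zero-tests one of two nonnegative counters. The automaton *accepts* if it can reach its final state from its initial state with both counters initially zero. We use the standard simulation of Turing machines [12] in the following form.

**Fact.** *For every Turing machine $\mathcal M$ there are a monotone elementary function $E$ and a polynomial-time map from words $u$ to two-counter automata $\mathcal A_u$ such that $\mathcal A_u$ accepts if and only if $\mathcal M$ accepts $u$. If $\mathcal M$ accepts $u$ within $t$ steps, then $\mathcal A_u$ accepts within $E(|u|+t)$ steps.*

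**Counter programs.** We describe automata by programs, as in [1, 4]. Updates separated by commas form one transition, and a semicolon denotes sequential composition. The update `y → z` stands for `y −= 1, z += 1`. The instruction `loop {X}` executes `X` any number of times, whereas `for` is shorthand for repeated program text. A run is *complete* if it leads from the start of the program to its end.

## 3 Lower Bounds for $d$-VASS+$\mathbb Z$

In this section we reduce Theorems 1 and 2 to three lemmas. They concern an intermediate model, whose zero tests have a side effect that makes them cheap to simulate.

A *scaling program* has nonnegative counters, each declared *heavy* or *light*. The *mass* of a configuration is the sum of its heavy counters. There are two kinds of transitions:

- an *update* adds an integer vector that preserves the mass;
- a *test* `test(y)`, for a heavy counter $\mathsf y$, requires $\mathsf y=0$ and multiplies every heavy counter by $4$.

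All our scaling programs have heavy counters $\mathsf a,\mathsf c,\mathsf v,\mathsf w,\mathsf e$ and a light counter $\mathsf b$, and possibly further counters. We write $\mathrm{init}(N)$ for the valuation in which $\mathsf c=N$ and all other counters are zero.

**Definition 3.** A *triple of exponent $\rho\ge1$* is a valuation in which $\mathsf a$ is coprime to $15$ (hence positive),
$$\mathsf c=(4^\rho-1)\,\mathsf a,\qquad \mathsf b\le\rho,$$
and all other counters are zero. The triple is *full* if $\mathsf b=\rho$.

**Definition 4.** A scaling program $G$ is a *generator* if, for every $N$ coprime to $15$, each complete run from $\mathrm{init}(N)$ ends in a triple.

It *yields $\rho$ with $t$ tests* if, for all sufficiently large powers $N$ of $4$, some complete run from $\mathrm{init}(N)$ performs at most $t$ tests and ends in a full triple of exponent $\rho$.

It has *level $\ell$* if there is an integer $K\ge 1$ such that, for every $j\ge1$, it yields some $\rho\ge F_\ell(j)$ with $Kj^2$ tests.

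A generator need not compute a function. It must only produce valid triples, and it must be able to produce large ones.

**Lemma 5.** *There is a generator of level $3$ with six counters.*

**Lemma 6.** *If there is a generator of level $\ell\ge3$ with $d$ counters, then there is a generator of level $\ell+1$ with $d+2$ counters.*

**Lemma 7.** *Fix a generator of level $\ell\ge3$ with $d$ counters. Given a two-counter automaton $\mathcal A$ and $m,x\ge1$, one can construct, in time polynomial in $|\mathcal A|$, $m$, and $2^{x^2}$, a unary $d$-VASS+$(4m+4)\mathbb Z$ and configurations $s,t$ such that:*

1. *if $s\xrightarrow{*}t$, then $\mathcal A$ accepts;*
2. *if $\mathcal A$ accepts in fewer than $F_\ell^m(x)/2$ steps, then $s\xrightarrow{*}t$.*

Lemmas 6 and 7 are proved in Section 4, and Lemma 5 in Section 5. We first deduce the theorems.

*Proof of Theorems 1 and 2.* Let $\ell=\lfloor d/2\rfloor\ge3$. Lemmas 5 and 6 give a generator of level $\ell$ with $2\ell\le d$ counters.

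Let $\mathcal M$ be a Turing machine, and take $E$ and $\mathcal A_u$ from the Fact. Since $E$ is elementary, (1) gives a constant $\kappa$ such that, for all $m,x\ge1$,
$$2E\big(2F_\ell^m(x)\big)<\min\big\{F_\ell^{m+\kappa}(x),\ F_\ell^m(x+\kappa)\big\}.\tag{2}$$
Let $u$ be an input of length $n\ge1$.

For Theorem 1, suppose that $\mathcal M$ runs in time $F_{\ell+1}(p(n))=F_\ell^{p(n)}(1)$ with $p\in\mathrm{Fun}_\ell$. If $\mathcal A_u$ accepts, then it does so within $E(2F_\ell^{p(n)+n}(1))$ steps. Apply Lemma 7 with $x=1$ and $m=p(n)+n+\kappa$. By (2), the resulting instance is positive exactly when $\mathcal M$ accepts $u$. The construction takes time polynomial in $n+p(n)$ once $p(n)$ is computed, so the reduction is in $\mathrm{Fun}_\ell$.

For Theorem 2, suppose that $\mathcal M$ runs in time $F_\ell^m(n)$. If $\mathcal A_u$ accepts, then it does so within $E(2F_\ell^m(n))$ steps. Apply Lemma 7 with this $m$ and $x=n+\kappa$. The reduction is elementary, and it is correct by (2). ∎

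## 4 Iterating a Generator

### 4.1 Arithmetic on Shares

The *share* $[\mathsf y]$ of a heavy counter $\mathsf y$ is its value divided by the mass. Tests preserve all shares. In all runs below, the mass is initially coprime to $15$, and therefore remains so. Hence, for $\mathsf y\neq 0$, the exponents of $3$ and $5$ in the integer $\mathsf y$ are the same as in the rational number $[\mathsf y]$.

We use two macros. In the first, $\mathsf y\in\{\mathsf a,\mathsf w\}$, $p,q\ge1$, and $r\ge0$, with $r=0$ if $\mathsf y=\mathsf w$.

```
Assign(y, q, p, r)
1  loop { y → v };  test(y)
2  loop { v −= q, y += p, w += r, c += q − p − r };  test(v)

NotDiv(q)
1  guess r ∈ {1, …, q−1};  a −= r, v += r
2  loop { a −= q, v += q };  test(a)
3  loop { v → a };  test(v)
```

We abbreviate `Assign(y, q, p, 0)` as `y := (p/q)y`, and `Assign(a, q, p, r)` as `(a, w) := ((p/q)a, w + (r/q)a)`.

**Lemma 8.** *Suppose that initially $\mathsf v=0$. A complete run of either macro performs two tests and ends with $\mathsf v=0$. Moreover:*

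1. *A complete run of `Assign` changes the shares as its abbreviation indicates, with $\mathsf c$ taking up the difference. Such a run exists if and only if $q$ divides $4\mathsf y$ and the resulting share of $\mathsf c$ is nonnegative.*
2. *A complete run of `NotDiv(q)` preserves all shares. Such a run exists if and only if $q$ does not divide $\mathsf a$.*

*Proof.* Each test forces the preceding loop to empty the tested counter. In `Assign`, line 1 leaves $4\mathsf y$ on $\mathsf v$, so the loop in line 2 must run exactly $4\mathsf y/q$ times. The counter $\mathsf c$ changes monotonically during that loop, so only its final value matters for nonnegativity. In `NotDiv(q)`, the first test can be passed exactly when $\mathsf a\equiv r \pmod q$, and line 3 returns the value to $\mathsf a$. ∎

Call a rational number *dyadic* if its denominator is a power of $2$. When constructing runs, we will fix a finite sequence of assignments whose shares do not depend on the initial mass $N$. If $[\mathsf y]/q$ is dyadic at each of them, then all the divisibility conditions hold whenever $N$ is a sufficiently large power of $4$.

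### 4.2 Spending a Triple

We now use a triple of exponent $\rho$ to simulate $\rho$ tests, following [2]. Let $P$ be a scaling program with set of heavy counters $H$. Add a new heavy counter $\mathsf c'$ and a new light counter $\mathsf b'$. For $\mathsf y\in H$, list $H$ as $\mathsf y_0,\dots,\mathsf y_r$ with $\mathsf y_0=\mathsf y$, and consider the following test-free program.

```
Check(y)
1  b' −= 1
2  for i = 1, 2, …, r:    loop { y_i −= 1, c' −= 1, y_{i−1} += 2 }
3  for i = r, r−1, …, 1:  loop { y_{i−1} −= 1, c' −= 1, y_i += 2 }
```

**Lemma 9.** *Let $S$ be the initial sum of the counters in $H$. After a complete run of `Check(y)`, their sum is at most $4S$. If it equals $4S$, then $\mathsf y$ was zero and every counter in $H$ has been multiplied by $4$. Such a run exists whenever $\mathsf y=0$, $\mathsf b'\ge1$, and $\mathsf c'\ge3S$.*

*Proof.* Let $Y_0,\dots,Y_r$ be the initial values. Every loop iteration increases the sum over $H$ by one. In line 2, the counter $\mathsf y_i$ is unchanged until the $i$-th loop starts, so that loop runs at most $Y_i$ times. The sum after line 2 is therefore at most $2S-Y_0$. Symmetrically, line 3 at most doubles the sum.

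To reach $4S$, we need $Y_0=0$, and every loop must empty its source. Line 2 then produces $(2Y_1,\dots,2Y_r,0)$, and line 3 produces $(0,4Y_1,\dots,4Y_r)$. This run takes $3S$ from $\mathsf c'$. ∎

The next scaling program has only three tests, however many $P$ performs.

```
Spend(P)
1  loop { c → c' };  test(c)
2  loop { a → c };   test(a)
3  loop { b → b' }
4  P;  loop { test(v) }    (every test(y) here is replaced by Check(y))
5  test(c')
```

A *rescaling* of a valuation is obtained by multiplying all heavy counters by the same power of $4$. Rescaling preserves triples, their exponents, and fullness.

**Lemma 10.** *Start `Spend(P)` in a triple of exponent $\rho$ with $\mathsf a=A$ and $\mathsf b'=\mathsf c'=0$. Put $N=16A$.*

1. *Every complete run ends with $\mathsf b'=\mathsf c'=0$. On the other counters, it ends in a rescaling of the final valuation of some complete run of $P$ from $\mathrm{init}(N)$.*
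2. *If the triple is full, then every complete run of $P$ from $\mathrm{init}(N)$ that performs at most $\rho$ tests and ends with $\mathsf v=0$ arises in this way.*

*Both statements hold with $N=A$ if the tests in lines 1, 2, and 5 are read as ordinary zero tests, without multiplication.*

*Proof.* The tests in lines 1 and 2 force both transfers to be complete. After line 3 we thus have
$$\mathsf c=N,\qquad \mathsf c'=(4^\rho-1)N,\qquad \mathsf b+\mathsf b'\le\rho,$$
and all other counters are zero.

Line 4 preserves the mass $4^\rho N$, and line 5 requires $\mathsf c'=0$. So line 4 must raise the sum over $H$ from $N$ to $4^\rho N$. The updates of $P$ preserve this sum. Each `Check` decrements $\mathsf b'$ and, by Lemma 9, at most quadruples the sum. Consequently there are exactly $\rho$ executions of `Check`, and each of them quadruples the sum.

It follows that line 4 starts with $\mathsf b'=\rho$ and $\mathsf b=0$, and ends with $\mathsf b'=0$. In particular, $P$ starts in $\mathrm{init}(N)$. By Lemma 9, every `Check(y)` acts on the counters of $P$ exactly as `test(y)` does. This proves the first statement.

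For the second, extend the given run of $P$ by tests on $\mathsf v$ until it has exactly $\rho$ tests. Move all of $\mathsf b$ in line 3, and simulate each test as in Lemma 9. After $i<\rho$ tests, the sum over $H$ is $4^iN$ and $\mathsf c'=(4^\rho-4^i)N\ge3\cdot4^iN$, so the next test can be simulated. After $\rho$ tests, $\mathsf c'=0$.

With ordinary zero tests, the same proof applies without the factor $16$ from lines 1 and 2. ∎

### 4.3 Proofs of Lemmas 6 and 7

Fix a generator $G$ of level $\ell\ge3$, with constant $K$. We first check that its quadratic overhead does not accumulate under iteration.

**Claim 11.** *There is a constant $j_0$ with the following property. For every $x\ge1$ there is a sequence $\sigma_0,\sigma_1,\dots$ with $\sigma_0=K(x+j_0)^2$ such that, for all $i$, we have $\sigma_i\ge F_\ell^i(x)$ and $G$ yields $\sigma_{i+1}$ with $\sigma_i$ tests.*

*Proof.* Choose $j_0\ge1$ such that $2^{z-1}\ge Kz^2$ for all $z\ge j_0$. By (1) and strict monotonicity, for $y\ge1$,
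$$F_\ell(y+j_0)\ \ge\ 2^{F_\ell(y+j_0-1)}\ \ge\ 2^{F_\ell(y)+j_0-1}\ \ge\ K\big(F_\ell(y)+j_0\big)^2.$$
Put $x_i=F_\ell^i(x)$. We maintain $\sigma_i\ge K(x_i+j_0)^2$, which holds for $i=0$. Taking $j=x_i+j_0$ in Definition 4, we see that with $\sigma_i$ tests, $G$ yields some
$$\sigma_{i+1}\ge F_\ell(x_i+j_0)\ge K(x_{i+1}+j_0)^2. \qquad ∎$$

*Proof of Lemma 6.* Take the sequence of Claim 11 for $x=1$, so that $\sigma_j\ge F_{\ell+1}(j)$. Let $G^+$ be the following scaling program. It uses the counters of $G$ together with $\mathsf b'$ and $\mathsf c'$.

```
1  loop { c → a };  test(c);  a := (1/4^σ₀)a;  b += σ₀
2  loop { Spend(G) }
```

Start in $\mathrm{init}(N)$ with $N$ coprime to $15$. If line 1 is completed, it ends in a full triple of exponent $\sigma_0$. By Lemma 10(1), and because $G$ is a generator, each execution of `Spend(G)` takes a triple to a triple. So $G^+$ is a generator.

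Now fix $j\ge1$ and let $N$ be a sufficiently large power of $4$. Line 1 can be completed by Lemma 8. The mass is always a power of $4$ that is at least $N$. In a triple of exponent $\sigma_i$ with $i<j$, the value of $\mathsf a$ is the mass divided by $4^{\sigma_i}$, so it is also a large power of $4$. By Claim 11 and Lemma 10(2), `Spend(G)` can take such a full triple to a full triple of exponent $\sigma_{i+1}$.

Hence $G^+$ yields $\sigma_j\ge F_{\ell+1}(j)$ with $3+3j\le6j^2$ tests. ∎

*Proof of Lemma 7.* We first turn $\mathcal A$ into a scaling program $P_{\mathcal A}$ over the counters of $G$. It begins with `loop {c → a}; test(c)`, and then follows the control graph of $\mathcal A$ until the final state. Counter values $n_1,n_2$ are represented by
$$[\mathsf a]=(3/16)^{n_1}(5/16)^{n_2}.$$
An increment, a decrement, and a zero test of the first counter become `a := (3/16)a`, `a := (16/3)a`, and `NotDiv(3)`, respectively. The second counter uses $5$ in place of $3$.

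By Lemma 8, a complete run of $P_{\mathcal A}$ from $\mathrm{init}(N)$, with $N$ coprime to $15$, describes an accepting run of $\mathcal A$. Conversely, an accepting run of length $n$ gives a complete run with $2n+1$ tests for all sufficiently large powers $N$ of $4$. At its end, only $\mathsf a$ and $\mathsf c$ can be nonzero.

Take the sequence of Claim 11 for the given $x$, and consider the following counter program. In each of its $m+1$ copies of `Spend`, the counters $\mathsf b',\mathsf c'$ are fresh, and the three tests are ordinary zero tests.

```
1  a += 1, c += 4^σ₀ − 1, b += σ₀
2  loop { a += 15, c += 15(4^σ₀ − 1) }
3  for i = 1, …, m:  Spend(G)
4  Spend(P_A)
5  loop { a −= 1 };  loop { c −= 1 }
```

We ask for a complete run that starts and ends with all counters zero.

*Correctness.* Lines 1 and 2 produce a full triple of exponent $\sigma_0$. By Lemma 10(1), every copy of `Spend(G)` ends in a triple. The same lemma shows that line 4 can be completed only if $P_{\mathcal A}$ has a complete run from some $\mathrm{init}(N)$ with $N$ coprime to $15$. In that case $\mathcal A$ accepts.

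Conversely, suppose that $\mathcal A$ accepts in $n<F_\ell^m(x)/2$ steps, so that $2n+1\le\sigma_m$. Every power of $16$ is congruent to $1$ modulo $15$, so line 2 can end with $\mathsf a$ equal to an arbitrarily large power of $4$. As in the proof of Lemma 6, line 3 can then produce a full triple of exponent $\sigma_m$, again with $\mathsf a$ a large power of $4$. Line 4 can be completed by Lemma 10(2), and line 5 empties the remaining counters.

*Passing to integer counters.* In each copy of `Spend`, all increments of $\mathsf b'$ precede all its decrements, and the same holds for $\mathsf c'$. Both counters start and end at zero, so they cannot become negative. We may therefore declare them $\mathbb Z$-counters. The test on $\mathsf c'$ can be dropped, since this counter is never updated again and its target value is zero.

The two remaining tests in each copy lie outside all loops. We remove each of them as in [1]. A fresh $\mathbb Z$-counter receives the same updates as the tested counter in the part of the program preceding the test, receives no updates afterwards, and has target value zero.

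The result has the $d$ counters of $G$ as its $\mathbb N$-counters, and it has $4(m+1)$ integer counters. Since $G$ is fixed and $4^{\sigma_0}$ is polynomial in $2^{x^2}$, its unary encoding can be computed within the stated time. ∎

## 5 A Generator with Six Counters

This section proves Lemma 5, using only the counters $\mathsf a,\mathsf b,\mathsf c,\mathsf v,\mathsf w,\mathsf e$. Define
$$h(n)=\frac{4^n-1}{3},\qquad \rho_0=1,\qquad \rho_{i+1}=\rho_i+h(\rho_i).$$
Then $h(0)=0$ and $h(n+1)=4h(n)+1$. Since $n+h(n)\ge2^n$ for $n\ge1$, we have $\rho_i\ge F_3(i)$.

The generator works in stages. To pass from exponent $\rho_i$ to $\rho_{i+1}$, it divides $\mathsf a$ by $4$ exactly $h(\rho_i)$ times. This occupies all six counters, so none is left to remember $\rho_i$. However, the exponent of $3$ in $\mathsf a$ survives the divisions. We store the stage number $i$ there, and recover $\rho_i$ from it with $O(i+1)$ tests.

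### 5.1 Exact Division

The following macro performs many exact divisions with only three tests.

```
Divide
1  loop {
2      b −= 1
3      loop { w → v, c → e }
4      loop { a −= 4, w += 1, v += 3, c −= 4, e += 4 }
5      loop { w → a, c −= 2, e += 2 }
6      loop { v → w, c −= 2, e += 2 }
   }
7  test(c)
8  loop { w → c };  loop { e → c };  test(w);  test(e)
```

**Lemma 12.** *Suppose that initially $\mathsf v=\mathsf e=0$, $\mathsf a+\mathsf w=A>0$, $\mathsf c=3nA$, and $\mathsf b\le n$. Every complete run of `Divide` divides $[\mathsf a]$ by $4^n$ and ends with $\mathsf b=\mathsf v=\mathsf w=\mathsf e=0$. A complete run exists if initially $\mathsf b=n$ and $4^n$ divides $\mathsf a$.*

*Proof.* Lines 1–6 preserve $\mathsf a+\mathsf v+\mathsf w=A$. Consider one iteration of the outer loop, starting with values $(a,v,w)$.

Line 3 takes at most $w$ from $\mathsf c$, and line 4 takes at most $a$. Together they take at most $A$. Let $(a',v',w')$ be the values after line 4. Lines 5 and 6 take at most $2w'$ and $2v'$, and together at most $2A$. Thus an iteration decreases $\mathsf c$ by at most $3A$.

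There are at most $\mathsf b\le n$ iterations, and line 7 requires a total decrease of $3nA$. So there are exactly $n$ iterations, $\mathsf b$ ends at zero, and all the above bounds are attained. In every iteration, therefore, $v=0$, the value $a$ is divisible by $4$, and the counters evolve as
$$(a,\,0,\,w)\ \xrightarrow{\text{lines 3–4}}\ \Big(0,\ w+\tfrac{3a}4,\ \tfrac a4\Big)\ \xrightarrow{\text{lines 5–6}}\ \Big(\tfrac a4,\ 0,\ w+\tfrac{3a}4\Big).$$
Line 8 empties $\mathsf w$ and $\mathsf e$ without changing $[\mathsf a]$. Conversely, if $\mathsf b=n$ and $4^n$ divides $\mathsf a$, the run just described exists. ∎

### 5.2 Weak Exponentiation

Lemma 12 assumes only $\mathsf b\le n$, and its proof shows that a smaller value of $\mathsf b$ blocks the run. It is therefore enough to compute loop bounds weakly. For $\varepsilon\in\{0,1\}$, consider the following macro.

```
Exp(ε)
1  loop { b −= 1, c → e }
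2  loop {
3      loop { v → w }
4      loop { w −= 1, c −= 3, v += 4 }
5      e → v, b += ε
   }
6  loop { v → c, b += 1 }
7  test(e);  test(v);  test(w)
```

**Lemma 13.** *Suppose that initially $\mathsf v=\mathsf w=\mathsf e=0$ and $\mathsf b=\beta$. Every complete run of `Exp(ε)` ends with all shares at their initial values and with $\mathsf b\le\varepsilon\beta+h(\beta)$. Equality can be attained if initially $\mathsf c\ge\beta+h(\beta)$.*

*Proof.* No update changes $\mathsf a$, and line 7 forces $\mathsf v=\mathsf w=\mathsf e=0$. So the shares are restored.

Suppose that the loop in line 1 runs $j\le\beta$ times. As $\mathsf e$ ends at zero, the loop in line 2 also runs $j$ times. One iteration takes the sum $\mathsf v+\mathsf w$ from $z$ to at most $4z+1$. This sum is therefore at most $h(j)$ before line 6, and the final value of $\mathsf b$ is at most
$$\beta-j+\varepsilon j+h(j)\ \le\ \varepsilon\beta+h(\beta).$$
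The inequality uses $h(\beta)-h(j)\ge\beta-j$.

Equality holds if $j=\beta$ and the loops in lines 3, 4, and 6 empty $\mathsf v$, $\mathsf w$, and $\mathsf v$, respectively. Along that run $\mathsf e+\mathsf v+\mathsf w\le\beta+h(\beta)$, so $\mathsf c$ stays nonnegative. ∎

### 5.3 The Generator

For $q\in\{3,5\}$, we write `while q | a do {X}` for `loop {X}; NotDiv(q)`. In every use below, `X` contains exactly one assignment to $\mathsf a$. That assignment has denominator $q$ and a numerator coprime to $q$. By Lemma 8, each iteration lowers the exponent of $q$ in $\mathsf a$ by one. Once that exponent is zero no iteration can be completed, and only then can the loop be left. Hence, in a complete run, the number of iterations equals the initial exponent of $q$ in $\mathsf a$.

```
Recount
1  b += 1
2  while 3 | a do { a := (5/3)a;  Exp(1) }

G₃
1  loop { c → a };  test(c);  a := (1/4)a
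2  loop {
3      Recount
4      Exp(0)
5      while 5 | a do { w := (16/5)w;  (a, w) := ((3/5)a, w + (13/5)a) }
6      Divide
7      a := (3/16)a
   }
8  Recount
9  while 5 | a do { a := (16/5)a }
```

*Proof of Lemma 5.* We show that $G_3$ is a generator of level $3$. Say that a valuation is *at stage $i$* if only $\mathsf a$ and $\mathsf c$ are nonzero and
$$[\mathsf a]=4^{-\rho_i}\,(3/16)^i.$$

*Every complete run ends in a triple.* Start in $\mathrm{init}(N)$ with $N$ coprime to $15$. After line 1, the valuation is at stage $0$.

Suppose that `Recount` starts at stage $i$. Its loop runs exactly $i$ times. By Lemma 13 and monotonicity of $n\mapsto n+h(n)$, we have $\mathsf b\le\rho_r$ after $r$ iterations. So `Recount` ends with
$$[\mathsf a]=4^{-\rho_i}(5/16)^i,\qquad \mathsf b\le\rho_i,\qquad \mathsf v=\mathsf w=\mathsf e=0.\tag{3}$$

We claim that lines 3–7 lead from stage $i$ to stage $i+1$. After line 3, (3) holds. Line 4 restores the shares and leaves $\mathsf b\le h(\rho_i)$. The loop in line 5 runs exactly $i$ times. Each iteration multiplies $[\mathsf a]$ by $3/5$ and $[\mathsf a]+[\mathsf w]$ by $16/5$. After line 5, therefore,
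$$[\mathsf a]=4^{-\rho_i}(3/16)^i,\qquad [\mathsf a]+[\mathsf w]=4^{-\rho_i},\qquad \mathsf v=\mathsf e=0.$$
The rest of the mass is on $\mathsf c$, so
$$\mathsf c=(4^{\rho_i}-1)(\mathsf a+\mathsf w)=3\,h(\rho_i)\,(\mathsf a+\mathsf w).$$
Lemma 12 now applies with $n=h(\rho_i)$. Line 6 thus ends with $[\mathsf a]=4^{-\rho_{i+1}}(3/16)^i$ and $\mathsf b=\mathsf v=\mathsf w=\mathsf e=0$. Line 7 reaches stage $i+1$, as claimed.

Consequently, the main loop is left at some stage $j$. Line 8 establishes (3) with $i=j$, and line 9 removes the factor $(5/16)^j$. The run ends with $[\mathsf a]=4^{-\rho_j}$, $\mathsf b\le\rho_j$, and $\mathsf v=\mathsf w=\mathsf e=0$. Since $\mathsf a$ divides the mass, it is coprime to $15$. The final valuation is a triple of exponent $\rho_j$.

*Full triples can be produced.* Fix $j\ge1$. Execute the main loop $j$ times, and attain equality in every call of `Exp`. This is a finite sequence of macro calls, and the shares and values of $\mathsf b$ between the calls do not depend on $N$. We check that all calls can be completed when $N$ is a sufficiently large power of $4$.

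- At each assignment to $\mathsf a$, the number $[\mathsf a]/q$ is dyadic. Indeed, $[\mathsf a]$ is always dyadic, and we divide by $3$ or $5$ only while that prime has a positive exponent.
- After $r<i$ iterations of line 5 in stage $i$, we have $[\mathsf w]=4^{-\rho_i}\,5^{i-r}(16^r-3^r)/16^i$. So $[\mathsf w]/5$ is dyadic at each assignment to $\mathsf w$.
- From the end of line 1 onwards, $[\mathsf a]+[\mathsf w]\le1/4$ and $\mathsf v=\mathsf e=0$ between macro calls. Hence $[\mathsf c]\ge3/4$ there. This gives the nonnegativity required by Lemma 8 and, for large $N$, the bound on $\mathsf c$ required by Lemma 13.
- At the call of `Divide` in stage $i$, we have $\mathsf b=h(\rho_i)$. Since $[\mathsf a]$ is dyadic, $4^{h(\rho_i)}$ divides $\mathsf a$ for large $N$.

The resulting run ends in a full triple of exponent $\rho_j\ge F_3(j)$.

*The number of tests.* Line 1 performs $3$ tests. In stage $i$, lines 3–7 perform
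$$(5i+2)+3+(4i+2)+3+2=9i+12$$
tests. Lines 8 and 9 perform $(5j+2)+(2j+2)$ tests. The total is
$$3+\sum_{i=0}^{j-1}(9i+12)+7j+4\ \le\ 26j^2 .$$
Thus $G_3$ has level $3$. ∎

This completes the proofs of Theorems 1 and 2.

## 6 Conclusion

We have shown that, in the presence of integer counters, $2\ell-2$ nonnegative counters suffice for $\mathcal F_\ell$-hardness for every $\ell\ge4$. Six of them build triples of Tower size, each further pair adds one level, and the integer counters add the last level. The six-counter generator relies on the fact that a loop bound need not be stored or computed exactly. It can be recomputed weakly from a much smaller number, which is cheap to hide in another counter.

### Future Directions

Our bounds are not known to be tight. The lower bound gains one level per two $\mathbb N$-counters, whereas the upper bound of [1] gains one level per counter. We expect the lower bound to be the correct one, but we have not been able to prove this.

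**Conjecture 14.** *For every $d\ge4$, reachability in $d$-VASS+$\mathbb Z$ is in $\mathcal F_{\lfloor d/2\rfloor+1}$.*

The first cases are $d=4$ and $d=5$, where our construction adds nothing to the Tower lower bound of [1]. A generator of level $3$ with five counters would refute the conjecture: by Lemmas 6 and 7, it would save one counter at every level.

## References

[1] C. Bizière, W. Czerwiński, R. Guttenberg, J. Leroux, V. Michielini, Ł. Orlikowski, A. Puch, and H. Sinclair-Banks. Reachability in VASS extended with integer counters. *LICS*, 2026. arXiv:2603.05221.

[2] W. Czerwiński, I. Jecker, S. Lasota, J. Leroux, and Ł. Orlikowski. New lower bounds for reachability in vector addition systems. *FSTTCS*, 2023. arXiv:2310.09008.

[3] W. Czerwiński, S. Lasota, R. Lazić, J. Leroux, and F. Mazowiecki. The reachability problem for Petri nets is not elementary. *STOC*, 2019.

[4] J. Esparza. Decidability and complexity of Petri net problems: an introduction. In *Lectures on Petri Nets I*, LNCS 1491, 1998.

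[5] W. Czerwiński and Ł. Orlikowski. Reachability in vector addition systems is Ackermann-complete. *FOCS*, 2021.

[6] W. Czerwiński and Ł. Orlikowski. Lower bounds for the reachability problem in fixed dimensional VASSes. *LICS*, 2022.

[7] Y. Fu, Q. Yang, and Y. Zheng. Improved algorithm for reachability in $d$-VASS. *ICALP*, 2024.

[8] S. Lasota. Improved Ackermannian lower bound for the Petri nets reachability problem. *STACS*, 2022.

[9] J. Leroux. The reachability problem for Petri nets is not primitive recursive. *FOCS*, 2021.

[10] J. Leroux and S. Schmitz. Reachability in vector addition systems is primitive-recursive in fixed dimension. *LICS*, 2019.

[11] E. W. Mayr and A. R. Meyer. The complexity of the finite containment problem for Petri nets. *Journal of the ACM* 28(3), 1981.

[12] M. L. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.

[13] S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Transactions on Computation Theory* 8(1), 2016.

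[14] X. Wang and H. Tan. Reachability in binary 3-VASS: singly exponential witnesses and PSPACE-completeness. arXiv:2612.10793, 2026.
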